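# Movable magnetic fluxes and the spectra of self-adjoint extensions in gaps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $H=-\Delta+V$ be a Schrödinger operator in $L^2(\mathbb R^d)$, $d\ge2$, with a bounded real potential. By a *gap* we mean a bounded component of $\mathbb R\setminus\sigma(H)$.

Restricting $H$ to functions vanishing near a hyperplane gives a symmetric operator. According to Derkach and Malamud [1, Proposition 4.1], a point $E$ of a gap is an eigenvalue of the extension with boundary operator $B$ exactly when $B-M(E)$ has a kernel, where $M$ is the Weyl function. It remains to decide which energies are reached when $B$ runs through a prescribed family.

This is usually done through monotonicity in a coupling constant, as in the work of Deift and Hempel [2], or through a nonzero spectral flow, as for dislocations [3]. Magnetic perturbations are not monotone, and their spectral flow is often zero. The flow caused by inserting one flux quantum is the Hall conductance [4, 5], which vanishes for a real operator such as $H$. Compactly supported fields were studied by Hempel and Levendorskii [6] and by Hempel and Besch [7]. The latter identify the flow, along a sequence of large couplings, with that of a high barrier on the support of the field. For a small support this flow is zero too.

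We show that a magnetic flux nevertheless fills every gap, provided that it may be moved.

Write $x=(x_1,x_2,x')$ and $p=(s,t)\in\mathbb R^2$. Let $H_{p,\alpha}$ be the Friedrichs realization of $H$ with an Aharonov–Bohm solenoid of flux $\alpha$ on $\{(x_1,x_2)=p\}$. In the gauge used below, these operators are extensions of the symmetric operator attached to the hyperplane $x_2=t$.

**Definition 1.1.** A *profile* is a continuous real function $b$ on $\mathbb R^2$ which vanishes outside a disc $D$ centred at the origin, is nonzero almost everywhere in $D$, and satisfies $\int b\ne0$. We denote by $H_{p,\lambda b}$ the operator $H$ with the magnetic field $\lambda b(x_1-s,x_2-t)\,dx_1\wedge dx_2$.

**Theorem 1.2.** *Let $V\in L^\infty(\mathbb R^d)$ be real and let $b$ be a profile. Each of the sets*
$$
\bigcup_{p\in\mathbb R^2,\ \alpha\in[0,2\pi]}\sigma(H_{p,\alpha}),
\qquad
\bigcup_{p\in\mathbb R^2,\ \lambda\ge0}\sigma(H_{p,\lambda b})
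$$
*omits at most one point of each gap of $H$. For $d=2$, the spectrum of these operators in the gaps consists of isolated eigenvalues of finite multiplicity.*

No periodicity or ergodicity is assumed, and the disc $D$ may be arbitrarily small.

**Corollary 1.3.** *If $V$ is periodic with respect to a lattice in the $(x_1,x_2)$-plane, then*
$$
\bigcup_{p,\alpha}\sigma(H_{p,\alpha})=[\inf\sigma(H),\infty).
$$
*Thus every energy in every gap of a planar periodic Schrödinger operator is a bound state energy of one suitably placed solenoid.*

In Section 2 both perturbations are described by transmission conditions on a hyperplane. Section 3 contains localization estimates and an almost cyclic weighted trace. In Section 4 we assume that part of a gap stays free and attach a monodromy operator to a cycle of fluxes. Computing its winding in two ways shows that $H$ has no spectrum below the gap, a contradiction. Sections 5 and 6 apply this to solenoids and flux tubes. They also show that the freedom of translation and the condition $\int b\neq 0$ are both necessary.

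The guiding idea comes from physics: the geometric phase of a flux carried around a loop counts the enclosed charge [8, 9]. Related degeneracies in bounded billiards were studied numerically in [10]. We also use the Combes–Thomas method [11], averaging of traces in the manner of Roe [12], and the asymptotic periodicity in the coupling found by Herbst and Nakamura [13]. The versions needed here are proved below.

The result concerns magnetic families and falls short of a criterion for general families of extensions. We also do not decide whether the exceptional point in Theorem 1.2 can occur.

Adding a constant, we assume $V\ge0$. The following notation is used throughout:

- $R=(H+1)^{-1}$;
- $\Lambda_t=\{x_2=t\}$ and $L_p^\pm=\{x\in\Lambda_t:\pm(x_1-s)\ge0\}$;
- $\theta_t$ is the indicator of $\{x_2>t\}$;
- $\chi_m$ is the indicator of $m+[0,1)^d$, for $m\in\mathbb Z^d$;
- $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm;
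- $c,C$ are positive constants whose values may change.

## 2. Transmission conditions on a hyperplane

**Definition 2.1.** A *defect of flux $\alpha$* is a pair $\mathfrak d=(a,\psi)$, where $a\in L^\infty(\mathbb R^2;\mathbb R^2)$ and $\psi\in L^\infty(\mathbb R;\mathbb R)$ satisfy, for some $r>0$,
$$
a=0\ \text{ for }x_1^2+x_2^2>r^2,\qquad
\psi=0\ \text{ for }x_1<-r,\qquad
\psi=\alpha\ \text{ for }x_1>r.
$$
The defect $(0,0)$ is called *trivial*.

Let $H_p^{\mathfrak d}$ be the operator of the closed form
$$
\mathfrak h[u]=\int_{\mathbb R^d\setminus\Lambda_t}|(\nabla-ia_p)u|^2+V|u|^2,
\qquad a_p=(a(x_1-s,x_2-t),0).
$$
Its form domain consists of those $u\in H^1(\mathbb R^d\setminus\Lambda_t)$ whose upper and lower traces satisfy
$$
u_+=e^{i\psi(x_1-s)}u_-.
$$
Put $R_p^{\mathfrak d}=(H_p^{\mathfrak d}+1)^{-1}$. Let $\varrho(\mathfrak d,\mathfrak d')$ be the value of $\|R_0^{\mathfrak d}-R_0^{\mathfrak d'}\|$ in the special case $d=2$, $V=0$.

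**Proposition 2.2.** *For all $p,p'$,*
$$
\|R_p^{\mathfrak d}-R_p^{\mathfrak d'}\|\le(1+\|V\|_\infty)^2\varrho(\mathfrak d,\mathfrak d'),
\qquad
\|R_p^{\mathfrak d}-R_{p'}^{\mathfrak d}\|\le C_{\mathfrak d}|p-p'|^{1/2}.
$$

*Proof.* Let $K_1,K_2\ge0$ be self-adjoint, let $W\ge0$ be bounded, and put $S_j=(K_j+W+1)^{-1}$. Then
$$
S_1-S_2=(I-S_1W)\big[(K_1+1)^{-1}-(K_2+1)^{-1}\big](I-WS_2).
\tag{2.1}
$$
Taking $W=V$ reduces both assertions to $V=0$.

For the first assertion, take the Fourier transform in $x'$ and apply (2.1) with $W=|\xi'|^2$. The outer factors are then contractions.

For the second, let $U_q$ be translation by $(q,0)$. If $u\in H^1(\mathbb R^d\setminus\Lambda_0)$, then
$$
\|(U_q-I)u\|\le C|q|^{1/2}\|u\|_{H^1(\mathbb R^d\setminus\Lambda_0)}.
$$
For $|q|\le1$ this follows from the gradient bound outside the strip $|x_2|\le|q|$ and the trace inequality inside it. For $|q|>1$ it is trivial. Hence $\|(U_q-I)R_0^{\mathfrak d}\|\le C|q|^{1/2}$. It remains to use $R_p^{\mathfrak d}=U_pR_0^{\mathfrak d}U_p^*$. $\square$

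**Proposition 2.3.** *If $d=2$, then $\sigma_{\rm ess}(H_p^{\mathfrak d})\subset\sigma(H)$.*

*Proof.* Suppose that $u_n$ is a normalized singular sequence at $E\notin\sigma(H)$. It is bounded in the form norm, so $u_n\to0$ in $L^2_{\rm loc}$ by Rellich's theorem. Testing $(H_p^{\mathfrak d}-E)u_n\to0$ against cutoffs of $u_n$ shows that the gradients also tend to zero in $L^2_{\rm loc}$.

Choose bounded smooth functions $\zeta_\pm$ which vanish within distance $r+1$ of $L_p^\pm$ and have sum one outside a disc. They can be taken with first and second derivatives tending to zero at infinity. Then
$$
(H-E)\zeta_+u_n\to0,\qquad (H-E)\zeta_-e^{-i\alpha\theta_t}u_n\to0.
$$
Thus $\zeta_\pm u_n\to0$, and so $u_n\to0$, a contradiction. $\square$

## 3. Quasilocal operators and weighted traces

**Definition 3.1.** A family of bounded operators $X_\iota$ is *quasilocal* if
$$
\|\chi_mX_\iota\chi_n\|\le Ce^{-c|m-n|}.
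$$
It is *concentrated near* the sets $S_\iota\subset\mathbb R^d$ if
$$
\|\chi_mX_\iota\chi_n\|\le Ce^{-c|m-n|-c\operatorname{dist}(m,S_\iota)}.
$$
The constants must be independent of $\iota,m,n$.

**Lemma 3.2.**

(i) *Sums and products of quasilocal families are quasilocal. Multiplication on either side by a quasilocal family preserves concentration.*

(ii) *A family concentrated near both $L_p^+$ and $L_p^-$ is concentrated near $L_p^+\cap L_p^-=\{(x_1,x_2)=p\}$.*

(iii) *If a quasilocal family has uniformly bounded inverses, then the inverses are quasilocal.*

*Proof.* Part (i) follows by multiplying block matrices and decreasing $c$. For (ii), use the better of the two bounds: the larger of the distances to $L_p^\pm$ equals the distance to their intersection.

For (iii), fix $n$ and put $f=\delta\sum_m\min(|m-n|,N)\chi_m$. The Schur test gives $\|e^fXe^{-f}-X\|\le C\delta$ for small $\delta$. Hence $\|e^fX^{-1}e^{-f}\|\le2\|X^{-1}\|$ for some $\delta>0$ independent of $\iota,n,N$. Taking the $(m,n)$ block and letting $N\to\infty$ proves the claim. $\square$

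**Proposition 3.3.** *Fix a defect of flux $\alpha$. The family $R_p^{\mathfrak d}$ is quasilocal. Moreover,*
$$
R_p^{\mathfrak d}-R
\qquad\text{and}\qquad
R_p^{\mathfrak d}-e^{i\alpha\theta_t}Re^{-i\alpha\theta_t}
$$
*are concentrated near $L_p^+$ and $L_p^-$, respectively.*

*Proof.* For a bounded real Lipschitz function $\eta$ one has
$$
\operatorname{Re}\mathfrak h[u,\eta^2u]=\mathfrak h[\eta u]-\|u\nabla\eta\|^2.
\tag{3.1}
$$
So $u=R_p^{\mathfrak d}h$ satisfies $\|\eta u\|^2\le\|u\nabla\eta\|^2+\|\eta h\|\|\eta u\|$. Taking $h=\chi_nh$ and $\eta=\exp(\tfrac12\min(|x-n|,N))$, and letting $N\to\infty$, gives quasilocality.

Now let $v=(R_p^{\mathfrak d}-R)h$ for arbitrary $h$, and put $\delta(x)=\operatorname{dist}(x,L_p^+)$. On $\{\delta>r\}$ the function $v$ has no jump and solves $(-\Delta+V+1)v=0$. Take
$$
\eta=\zeta\exp\big(\tfrac12\min(\delta,N)\big),\qquad \zeta=\min\big(1,(\delta-r-1)_+\big).
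$$
The computation in (3.1) gives
$$
\|\eta v\|^2\le\|v\nabla\eta\|^2\le\tfrac12\|\eta v\|^2+C\|h\|^2.
$$
Hence $\|\chi_m(R_p^{\mathfrak d}-R)\|\le Ce^{-\delta(m)/2}$. The geometric mean of this bound and the quasilocal bound gives concentration near $L_p^+$.

The operator $e^{-i\alpha\theta_t}H_p^{\mathfrak d}e^{i\alpha\theta_t}$ has transmission phase $\psi-\alpha$, which vanishes on the right. The same argument therefore applies to it with $L_p^-$. $\square$

Fix $E$ and let $P=\mathbf 1_{(-\infty,E)}(H)$. The kernel of $e^{-H}$ is dominated by that of $e^\Delta$, so the numbers $\rho_m=\|\chi_mP\|_{\rm HS}^2$ are uniformly bounded. For $\varepsilon>0$ put
$$
\phi_m=e^{-\varepsilon|m|},\qquad \phi=\sum_m\phi_m\chi_m,\qquad
\tau(Z)=\operatorname{Tr}(P\phi PZ).
$$
The operator $P\phi P$ is of trace class. The number $\tau(I)=\sum_m\phi_m\rho_m$ is positive unless $P=0$.

For every bounded $Z$ with summable blocks,
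$$
|\operatorname{Tr}(PZP)|\le\sum_{m,n}\sqrt{\rho_m\rho_n}\,\|\chi_mZ\chi_n\|.
\tag{3.2}
$$
In particular, if $X_\iota$ commutes with $P$ and is concentrated near $S_\iota$, then
$$
|\tau(X_\iota)|\le C\sum_m\phi_me^{-c\operatorname{dist}(m,S_\iota)}.
\tag{3.3}
$$

**Lemma 3.4.** *Let $X_\iota,Y_\iota$ be measurable quasilocal families commuting with $P$, one of them concentrated near $S_\iota$. Let $\mu$ be a measure on the index set such that*
$$
\sup_m\int e^{-c\operatorname{dist}(m,S_\iota)}\,d\mu(\iota)<\infty
\quad\text{for every }c>0.
$$
*Then for all small $\varepsilon$, with $C$ independent of $\varepsilon$,*
$$
\int|\tau([X_\iota,Y_\iota])|\,d\mu(\iota)\le C\varepsilon\,\tau(I).
$$

*Proof.* We may assume that $X$ is the concentrated family. By cyclicity of the trace,
$$
\tau([X,Y])=\operatorname{Tr}(P[\phi,X]YP).
$$
We have $|\phi_m-\phi_n|\le\varepsilon|m-n|e^{\varepsilon|m-n|}\phi_m$ and $\phi_m\le e^{\varepsilon|m-n|}\phi_n$. For small $\varepsilon$ it follows that
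$$
\|\chi_m[\phi,X_\iota]Y_\iota\chi_n\|
\le C\varepsilon\sqrt{\phi_m\phi_n}\,e^{-c|m-n|-c\operatorname{dist}(m,S_\iota)}.
$$
Insert this in (3.2) and integrate. By the Schur test, the result is at most
$$
C\varepsilon\sum_{m,n}\sqrt{\phi_m\rho_m}\sqrt{\phi_n\rho_n}\,e^{-c|m-n|}
\le C\varepsilon\sum_m\phi_m\rho_m.\qquad\square
$$

The lemma applies to the sets $\Lambda_t$ with the measure $dt$, and to the sets $L_p^+\cap L_p^-$ with the measure $ds\,dt$.

## 4. Cycles of defects and their monodromy

**Theorem 4.1.** *Let $\mathfrak d_0,\dots,\mathfrak d_n$ be defects with fluxes $\alpha_j$, where $\mathfrak d_0$ and $\mathfrak d_n$ are trivial. Put $P_p^j=\mathbf 1_{(-\infty,E)}(H_p^{\mathfrak d_j})$. Assume that:*

(a) *some neighbourhood of $E$ is disjoint from $\sigma(H_p^{\mathfrak d_j})$ for all $p$ and $j$;*

(b) *$\|P_p^j-P_p^{j-1}\|\le\frac12$ for all $p$ and $j\ge 1$;*

(c) *there are real numbers $\beta_j\equiv\alpha_j-\alpha_{j-1}\pmod{2\pi}$ with $|\beta_j|\le1$ and $\sum_j\beta_j\ne0$.*

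*Then $P=0$.*

*Proof.* We may assume $E>0$. The sign $\approx$ will mean that two quantities differ by at most $C\varepsilon\tau(I)$, with $C$ independent of small $\varepsilon$.

*Step 1. The monodromy.* Each $P_p^j$ is the Riesz projection of $R_p^{\mathfrak d_j}$ for the circle with diameter $[(1+E)^{-1},2]$. By (a), this circle stays a fixed distance from the spectra.

The resolvent identity, Lemma 3.2 and Propositions 2.2 and 3.3 therefore show that $P_p^j$ is quasilocal and uniformly norm continuous in $p$. They also show that
$$
P_p^j-P\qquad\text{and}\qquad P_p^j-e^{i\alpha_j\theta_t}Pe^{-i\alpha_j\theta_t}
\tag{4.1}
$$
are concentrated near $L_p^+$ and $L_p^-$, respectively.

Define
$$
T_p=P_p^0P_p^1\cdots P_p^n+(I-P),\qquad
G_t=\prod_{j=1}^n(I+z_jP\theta_tP),\qquad z_j=e^{i\beta_j}-1,
$$
with $j$ increasing from left to right. Both operators commute with $P$.

By (b), $P_p^{j-1}$ maps $\operatorname{ran}P_p^j$ bijectively onto $\operatorname{ran}P_p^{j-1}$, with inverse of norm at most $2$. Thus $\|T_p^{-1}\|\le2^n$. Since $|z_j|<1$, the inverses of $G_t$ are also uniformly bounded. Moreover $G_t$ is uniformly norm continuous, because $P$ maps $L^2$ boundedly into $H^1$.

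On $\operatorname{ran}P$ the $j$-th factor of $G_t$ equals $Pe^{i(\alpha_j-\alpha_{j-1})\theta_t}P$. Consequently (4.1) gives
$$
T_p-I\ \text{ is concentrated near }L_p^+,\qquad
T_p-G_t\ \text{ is concentrated near }L_p^-.
\tag{4.2}
$$

Let a tilde denote convolution in each of $s$ and $t$ with a fixed smooth probability density of small support. Put
$$
\widehat G_t=\prod_{j=1}^n(I+z_jP\widetilde\theta_tP).
$$
By uniform continuity, the support can be chosen so small that $\widetilde T_p$ and all convex combinations of $\widetilde G_t$ and $\widehat G_t$ have uniformly bounded inverses. This choice does not depend on $\varepsilon$. The statements (4.2) hold for $\widetilde T-I$ and $\widetilde T-\widetilde G$, and also for their first derivatives.

*Step 2. A winding functional.* Consider smooth quasilocal families $F_t$ which commute with $P$, have uniformly bounded inverses, and have $\partial_tF_t$ concentrated near $\Lambda_t$. Set
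$$
w(F)=\int_{\mathbb R}\tau(F_t^{-1}\partial_tF_t)\,dt.
$$
The integral converges by (3.3). Since
$$
(FK)^{-1}(FK)'=F^{-1}F'+K^{-1}K'+[K^{-1},F^{-1}F'K],
$$
Lemma 3.4 gives
$$
w(FK)\approx w(F)+w(K).
\tag{4.3}
$$

Suppose that $F$ also depends smoothly on a parameter $s$, with uniform bounds and with $\partial_sF$ concentrated near $\Lambda_t$. Put $X=F^{-1}\partial_sF$ and $Y=F^{-1}\partial_tF$. Then $\partial_sY-\partial_tX=-[X,Y]$. By (3.3), $\tau(X)\to0$ as $|t|\to\infty$, uniformly in $s$. Hence
$$
w(F_{s_1,\cdot})-w(F_{s_0,\cdot})
=-\int_{s_0}^{s_1}\!\int_{\mathbb R}\tau([X,Y])\,dt\,ds.
\tag{4.4}
$$

*Step 3. The winding is small.* Apply (4.4) to $F=\widetilde T$. The derivative
$$
\partial_s\widetilde T=\partial_s(\widetilde T-I)=\partial_s(\widetilde T-\widetilde G)
$$
is concentrated near both $L_p^+$ and $L_p^-$, hence near their intersection. By Lemma 3.4, the right side of (4.4) is bounded by $C\varepsilon\tau(I)$, *uniformly in $s_0$ and $s_1$*.

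The family $Y$ is concentrated near $L_p^+$, and $Y-\widetilde G^{-1}\widetilde G'$ is concentrated near $L_p^-$. For fixed $\varepsilon$, (3.3) and dominated convergence give
$$
\lim_{s\to+\infty}w(\widetilde T_{s,\cdot})=0,\qquad
\lim_{s\to-\infty}w(\widetilde T_{s,\cdot})=w(\widetilde G).
$$
Thus $w(\widetilde G)\approx0$.

Both $\widetilde G_t$ and $\widehat G_t$ differ from $G_t$ by families concentrated near $\Lambda_t$. Apply (4.4) and Lemma 3.4 to $(1-s)\widetilde G_t+s\widehat G_t$, $0\le s\le1$. This yields
$$
w(\widehat G)\approx0.
\tag{4.5}
$$

*Step 4. The winding counts the states below $E$.* Let $F_t=I+z_jP\widetilde\theta_tP$ be one factor of $\widehat G$, and put $F^{(\sigma)}=I+\sigma(F-I)$ for $0\le\sigma\le1$. For the principal logarithm,
$$
(\log F)'=\int_0^1(F^{(\sigma)})^{-1}F'(F^{(\sigma)})^{-1}\,d\sigma,
\qquad
F^{-1}=\int_0^1(F^{(\sigma)})^{-2}\,d\sigma.
$$
Therefore
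$$
F^{-1}F'-(\log F)'=\int_0^1\big[(F^{(\sigma)})^{-1},(F^{(\sigma)})^{-1}F'\big]\,d\sigma.
$$
The operator $\log F_t$ tends strongly to $0$ as $t\to+\infty$ and to $i\beta_jP$ as $t\to-\infty$. Since $P\phi P$ is of trace class, Lemma 3.4 gives $w(F)\approx-i\beta_j\tau(I)$.

Combining this with (4.3) and (4.5), we obtain
$$
\Big|\sum_j\beta_j\Big|\,\tau(I)\le C\varepsilon\,\tau(I).
$$
For small $\varepsilon$ this forces $\tau(I)=0$, so $P=0$. $\square$

**Theorem 4.2.** *Let $\mathfrak d_\lambda$, $\lambda\ge0$, be a $\varrho$-continuous family of defects with fluxes $\lambda\Phi$, where $\Phi\ne0$ and $\mathfrak d_0$ is trivial. Suppose that, with $\lambda_*=2\pi/|\Phi|$,*
$$
\inf_{\lambda\ge0}\varrho(\mathfrak d_\lambda,\mathfrak d_{\lambda+\lambda_*})=0.
\tag{4.6}
$$
*Then $\bigcup_{p,\lambda}\sigma(H_p^{\mathfrak d_\lambda})$ omits at most one point of each gap of $H$.*

*Proof.* Suppose that it omits two points $E_1<E_2$ of the same gap. For fixed $p$, the spectral projection of $H_p^{\mathfrak d_\lambda}$ onto $(E_1,E_2)$ is norm continuous in $\lambda$ and vanishes at $\lambda=0$. It therefore vanishes for all $\lambda$.

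Let $E=(E_1+E_2)/2$. By the Riesz formula and Proposition 2.2, the projections below $E$ corresponding to $\mathfrak d_\lambda$ and $\mathfrak d_{\lambda'}$ differ in norm by at most $C_0\varrho(\mathfrak d_\lambda,\mathfrak d_{\lambda'})$. Here $C_0$ is independent of $p,\lambda,\lambda'$.

Choose $\ell$ with $C_0\varrho(\mathfrak d_\ell,\mathfrak d_{\ell+\lambda_*})\le\frac12$. Form a finite chain by increasing $\lambda$ from $0$ to $\ell+\lambda_*$ in small steps, jumping to $\ell$, and returning to $0$ in small steps. Take $\beta_j=0$ at the jump, and let $\beta_j$ be the increment of the flux at every other step.

The hypotheses of Theorem 4.1 hold with $\sum_j\beta_j=\lambda_*\Phi\ne0$. Hence $H$ has no spectrum below $E$. This is impossible, since the lower endpoint of the gap belongs to $\sigma(H)$. $\square$

## 5. The Aharonov–Bohm solenoid

Let $\mathfrak s_\alpha=(0,\alpha\mathbf 1_{(0,\infty)})$, and use polar coordinates $(r,\varphi)$ centred at $p$, with $0<\varphi<2\pi$. The substitution $u=e^{-i\alpha\varphi/2\pi}v$ removes the jump and introduces the vector potential $\frac{\alpha}{2\pi}\nabla\varphi$. This identifies $H_p^{\mathfrak s_\alpha}$ with $H_{p,\alpha}$.

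The defects $\mathfrak s_\alpha$ and $\mathfrak s_{\alpha+2\pi}$ define the same operators, so (4.6) holds.

**Proposition 5.1.** *The family $\mathfrak s_\alpha$ is $\varrho$-continuous.*

*Proof.* Let $d=2$ and $V=0$. The factor $e^{-i\alpha\varphi/2\pi}$ is norm continuous in $\alpha$. After its removal the resolvent becomes $\bigoplus_{l\in\mathbb Z}Q_{|l-\alpha/2\pi|}$, where $Q_\nu$ is the inverse of the operator in $L^2(r\,dr)$ with form
$$
\int_0^\infty\big(|v'|^2+\nu^2r^{-2}|v|^2+|v|^2\big)\,r\,dr.
$$
It suffices to show that $Q_\nu$ is uniformly norm continuous on $[0,\infty)$. For $0<\nu<\nu'$, comparison of the forms gives
$$
0\le Q_\nu-Q_{\nu'}\le1-(\nu/\nu')^2.
$$
So only continuity at zero remains.

Let $v=Q_0h$. As a radial function on $\mathbb R^2$ it belongs to $H^2$, so $\|v\|_\infty+\|\nabla v\|_{L^4}\le C\|h\|$. Use the trial function $v_\nu=v\min(1,r)^\nu$ in the variational formula for $(Q_\nu h,h)$. For $0<\nu\le1$ this gives
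$$
0\le((Q_0-Q_\nu)h,h)\le\|v-v_\nu\|_{H^1}^2+\nu^2\|v_\nu/r\|^2\le C\nu\|h\|^2.
$$
Here we used $\nu^2\int_0^1r^{2\nu-1}dr=\nu/2$ and $1-r^\nu\le\nu|\log r|$ for $r<1$. $\square$

Theorem 1.2 for solenoids now follows from Theorem 4.2 and Proposition 2.3.

*Proof of Corollary 1.3.* By periodicity, $(p,\alpha)$ may be restricted to a compact set. Norm resolvent continuity then shows that the union of the spectra is closed. It contains $\sigma(H)$ and is dense in every gap, so it contains $[\inf\sigma(H),\infty)$. The reverse inclusion follows from the diamagnetic inequality. $\square$

**Remark 5.2.** The position cannot be prescribed. Let $d=2$, and let $V$ be compactly supported with a negative eigenvalue, dropping the normalization $V\ge0$. Take a partition of unity on the scale $|p|$. Near $\operatorname{supp}V$ the flux can be gauged away, and away from $\operatorname{supp}V$ the operator is nonnegative. As $|p|\to\infty$, the negative spectrum of $H_{p,\alpha}$ therefore lies within $o(1)$ of $\sigma(H)$, uniformly in $\alpha$.

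## 6. Flux tubes

Let $b$ be a profile and put $\Phi=\int b$. The bounded vector potential $a^0=(-\int_0^{x_2}b(x_1,y)\,dy,\,0)$ has curl $b$. In the half-plane $\pm x_2>0$, subtract from it the gradient of the bounded function
$$
f_\pm(x_1)=-\int_{-\infty}^{x_1}\!\int_0^{\pm\infty}b(\xi,y)\,dy\,d\xi.
$$
This gauge transformation identifies $H_{p,\lambda b}$ with the operator of the defect $\mathfrak t_\lambda=(\lambda a,\lambda\psi)$, where
$$
a=\Big(\int_{x_2}^{\pm\infty}b(x_1,y)\,dy,\ 0\Big)\quad(\pm x_2>0),
\qquad
\psi(x_1)=\int_{-\infty}^{x_1}\!\int_{\mathbb R}b(\xi,y)\,dy\,d\xi.
$$
The field $a$ vanishes outside $D$, and the flux of $\mathfrak t_\lambda$ is $\lambda\Phi$. Since $a^0$ and $f_\pm$ are bounded, the family $\mathfrak t_\lambda$ is $\varrho$-continuous.

**Proposition 6.1.** *With $\lambda_*=2\pi/|\Phi|$, one has $\varrho(\mathfrak t_\lambda,\mathfrak t_{\lambda+\lambda_*})\to0$ as $\lambda\to\infty$.*

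*Proof.* Let $d=2$, $V=0$, $\|h\|\le1$ and $u_\lambda=R_0^{\mathfrak t_\lambda}h$. All limits below are uniform in $h$. By the diamagnetic inequality, $|u_\lambda|$ is bounded in $H^1(\mathbb R^2)$, hence in $L^4$.

For real $\zeta\in C_c^\infty$, the commutation relation for the two magnetic derivatives gives
$$
\lambda\Big|\int b\,|\zeta u_\lambda|^2\Big|\le\mathfrak h[\zeta u_\lambda]\le C_\zeta.
$$
Taking $\zeta$ supported in $\{b>0\}$ or in $\{b<0\}$, we find that $u_\lambda\to0$ in $L^2(K)$ for each compact $K\subset\{b\ne0\}$. Also $\|u_\lambda\|_{L^2(D\setminus K)}\le C|D\setminus K|^{1/4}$. Hence $u_\lambda\to0$ in $L^2(D)$. The multiplicative trace inequality then gives $|u_\lambda|\to0$ in $L^2(\partial D)$.

Outside $D$ the two defects define the same form and the same transmission condition. So $v=u_\lambda-u_{\lambda+\lambda_*}$ solves the homogeneous equation there.

Let $k$ be the decaying radial solution of $\Delta k=2k$ outside $D$ with $k=1$ on $\partial D$, and put $\eta=1-k\ge0$. Then $\eta-\frac12\Delta\eta=1$. Testing the equation with $\eta v$, taking real parts and integrating by parts, we get
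$$
\int_{\mathbb R^2\setminus D}\big(\eta|\nabla v|^2+|v|^2\big)
=\frac12\int_{\partial D}\partial_r\eta\,|v|^2.
\tag{6.1}
$$
The right side tends to zero. Thus $\|v\|_{L^2(\mathbb R^2)}\to0$. $\square$

Theorem 4.2 and Proposition 2.3 now complete the proof of Theorem 1.2.

**Remark 6.2.** The assumption $\Phi\ne0$ cannot be dropped. If $\Phi=0$, then (6.1) applies to $v=u_\lambda-u_0$. The diamagnetic inequality gives $|u_\lambda|\le(1-\Delta)^{-1}|h|\le C$. For a disc of small radius $r$ one has $\int_{\partial D}\partial_r\eta=O(1/|\log r|)$. Therefore
$$
\sup_{\lambda\ge0}\varrho(\mathfrak t_\lambda,\mathfrak t_0)\le C|\log r|^{-1/2}.
$$
By Proposition 2.2, a sufficiently thin tube of zero total flux leaves any given compact subinterval of a gap free of spectrum, for all positions and all couplings.
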